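\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}

\title[Equations in several zeta values]{Equations involving the Riemann zeta function at several arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta function, existential closedness, Riemann--von Mangoldt formula}
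\subjclass[2020]{11M06, 30C15, 30D35, 32A60}

\begin{document}

\begin{abstract}
Let $X\subseteq\CC^n$ be an irreducible variety on which no coordinate is constant and no relation $z_i=z_j$ or $z_i+z_j=1$ holds. We show that every hypersurface of $X\times\CC^n$ which dominates $X$ meets the graph of the Riemann zeta function above a Zariski dense subset of $X$, and that the same holds with derivatives. When $X$ is a curve we count the intersection points asymptotically. As a consequence we solve the existential closedness problem for $\zeta$ in two variables.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann zeta function is given for $\Re(s)>1$ by the series $\zeta(s)=\sum_{m\geq1}m^{-s}$. It extends to a meromorphic function on $\CC$ whose only pole is at $s=1$, and it satisfies
\begin{equation}\label{eq:fe}
\zeta(1-s)=\Phi(s)\zeta(s),\qquad \Phi(s):=2(2\pi)^{-s}\cos\left(\frac{\pi s}{2}\right)\Gamma(s).
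\end{equation}
We are interested in equations such as
\[
\zeta(z)+\zeta(iz)=z\qquad\text{or}\qquad \zeta'(z^2)\,\zeta(z+1/z)=z\,\zeta(z)^3+1,
\]
in which $\zeta$ is evaluated at several algebraically related arguments.

Call a tuple of functions $(a_1,\ldots,a_n)$ \emph{free} if no $a_i$ is constant, and $a_i\neq a_j$ and $a_i+a_j\neq1$ whenever $i\neq j$. Call an irreducible variety $X\subseteq\CC^n$ \emph{free} if its tuple of coordinate functions is free. We write $Z_k(\mathbf{z})$ for the tuple of all $\zeta^{(j)}(z_i)$ with $1\leq i\leq n$ and $0\leq j\leq k$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X\subseteq\CC^n$ be a free variety and let $k\geq0$. Let $V\subseteq X\times\CC^{n(k+1)}$ be an irreducible subvariety of codimension at most one whose projection to $X$ is dominant. Then the set $\{\mathbf{z}\in X:(\mathbf{z},Z_k(\mathbf{z}))\in V\}$ is Zariski dense in $X$.
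\end{theorem}

Deciding which algebraic varieties must meet the graph of a given transcendental function is known as the \emph{existential closedness problem}. It goes back to Zilber's work on $\exp$ \cite{Zil}. For $\exp$, varieties with a dominant projection to $\CC^n$ were treated by Brownawell and Masser \cite{BM}. Mantova and Masser \cite{MM} then treated varieties lying over a curve, which completed the case of two variables. The dominant case for $\Gamma$ is due to Eterovi\'c and Padgett \cite{EP}. For the modular $j$ function on $\CC\setminus\RR$ the problem was solved by Aslanyan \cite{Asl}, and for $j$ with its derivatives the case of one argument was studied in \cite{AEM}.

Less is known for $\zeta$. Equations $p(z,\zeta(z))=0$ are covered by \cite[\S3.1]{EP}. Universality theorems produce zeros of polynomials in zeta values when the arguments can be kept together inside the strip $\frac12<\Re(s)<1$; see \cite{NP}, and \cite{Pan} for recent progress on joint universality. This is impossible for the unbounded solutions of the first equation above. Theorem~\ref{thm:main} makes no assumption on the position of $X$ relative to the critical strip, and it gives the analogue for $\zeta$ of the theorem of Mantova and Masser.

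\begin{cor}\label{cor:two}
Let $V\subseteq\CC^4$ be an irreducible variety of dimension at least $2$, on which the first two coordinates are distinct non-constant functions. Then $V$ contains infinitely many points of the form $(z_1,z_2,\zeta(z_1),\zeta(z_2))$.
\end{cor}

We deduce Theorem~\ref{thm:main} from a counting result, Theorem~\ref{thm:count}. Near a point of a curve at which the arguments have poles of order at most $\rho$, with equality for at least one, the number of solutions up to radius $r$ is asymptotic to $\kappa r^\rho\log r$. The constant $\kappa>0$ is read off from the Newton polytope of the equation. For $\zeta(z)=a$ this is the main term in Landau's count of $a$-points \cite{BLL}. Without any freeness assumption we obtain a Nullstellensatz, Theorem~\ref{thm:null}: on a curve, a polynomial in zeta values is either a rational function or has infinitely many zeros. We do not prove that the solutions in Theorem~\ref{thm:main} are Zariski dense in $V$ itself, and we do not treat general varieties of higher codimension; see Remark~\ref{rmk:density}.

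The main task is to rule out cancellation between terms of the same size. Near a generic ray, \eqref{eq:fe} expresses every zeta value through a convergent Dirichlet series, and we show that these series are algebraically independent over a field containing all the relevant Gamma factors and exponentials. The use of large primes for this purpose goes back to Ostrowski \cite{Ost}; independence for translates of a single argument, jointly with $\Gamma$, is studied in \cite{Tra}. In our setting the exponents of the different series can satisfy linear relations over $\QQ$ that we cannot determine, and we get around them by counting primes. Gamma factors are handled through the summability of Stirling's series, as in \cite{DS}. The use of Hadamard factorization in Theorem~\ref{thm:null} follows \cite{Mar} and \cite[\S3.1]{EP}.

In \S\ref{sec:background} we collect background and set up the asymptotic analysis near a ray. In \S\ref{sec:local} we prove the independence statement and count zeros near a pole. In \S\ref{sec:proof} we pass to algebraic varieties and prove the results stated above.

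\subsection{Notation and conventions}
\begin{enumerate}[(a)]
\item $\M$ is the field of germs of meromorphic functions at $t=\infty$. If $a\in\M$ has a pole, then $\deg a$ is the order of the pole, and the \emph{leading coefficient} of $a$ is the coefficient of $t^{\deg a}$.
\item A \emph{sector around} $\theta\in\RR$ is a set $\{t:|t|>R,\ |\arg t-\theta|<\epsilon\}$. We write $\HH_\theta$ for the field of germs of meromorphic functions on such sectors. It contains $\M$, and we fix a branch of $\log t$ in it.
\item The letters $p$ and $q$ denote prime numbers from now on, and $x_+:=\max\{x,0\}$.
\item Polynomials which are evaluated at $Z_k$ have variables $Y_{i,j}$, where $Y_{i,j}$ stands for the $j$-th derivative of $\zeta$ at the $i$-th argument.
\end{enumerate}

\section{Background on \texorpdfstring{$\zeta$}{zeta}}\label{sec:background}

A general reference is \cite{Tit}. By \eqref{eq:fe}, Stirling's formula and Cauchy's estimates, for each $j\geq0$ there is $C_j>0$ such that
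\begin{equation}\label{eq:growth}
\log|\zeta^{(j)}(s)|\leq C_j|s|\log|s|\qquad(|s|\geq3).
\end{equation}
After increasing $C_j$, for all $N\geq1$ we also have
\begin{equation}\label{eq:tail}
\Big|\zeta^{(j)}(s)-\sum_{m\leq N}(-\log m)^jm^{-s}\Big|\leq C_jN^{2-\Re(s)}\qquad(\Re(s)\geq2).
\end{equation}
Define $G$ on $|\arg s|<\pi$ by
\begin{equation}\label{eq:stirling}
\Gamma(s)=\sqrt{2\pi}\,\exp\left(\left(s-\tfrac12\right)\log s-s\right)G(s).
\end{equation}
On every region $|\arg s|\leq\pi-\epsilon$, the function $G$ and each of its derivatives has an asymptotic expansion in powers of $1/s$ whose $N$-th remainder is bounded by $C^{N+1}N!\,|s|^{-N}$ for large $|s|$; see \cite[Chapter 8, \S4]{Olv}.

Let $\rho$ be a positive integer. A \emph{$\rho$-sum in the direction $\theta$} is a holomorphic function on a sector around $\theta$ of opening greater than $\pi/\rho$, which has an asymptotic expansion in powers of $1/t$ with $N$-th remainder bounded by $C^{N+1}(N!)^{1/\rho}|t|^{-N}$. Germs holomorphic at $\infty$ are $\rho$-sums for all $\rho$ and $\theta$. Multisummation in a fixed direction is an algebra homomorphism which extends $\rho$-summation for every $\rho$ (\cite{MR}, \cite[Chapter 6]{Bal}). We use this in the following form.

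\begin{fact}\label{fact:qa}
Let $f$ be a polynomial in finitely many functions, each of which is a $\rho$-sum in the direction $\theta$ for some positive integer $\rho$ (the values of $\rho$ may differ). If the asymptotic expansion of $f$ is zero, then $f=0$.
\end{fact}

\subsection{Behavior of \texorpdfstring{$\zeta$}{zeta} near a generic ray}\label{subsec:ray}

Let $a_1,\ldots,a_n\in\M$ all have poles. Fix a countable subfield $A\subset\CC$ which contains $\sqrt{-1}$, $\pi$, $\log\pi$, every $\log p$, all Laurent coefficients of the $a_i$, and logarithms of their leading coefficients. We call $\theta\in\RR$ \emph{generic} if
\[
\Re(ce^{i\rho\theta})\neq0\qquad\text{for all }c\in A\setminus\{0\}\text{ and all integers }\rho\geq1.
\]
All but countably many $\theta$ are generic. Fix one of them.

Exactly one of $a_i$ and $1-a_i$ has real part tending to $+\infty$ along the ray $\arg t=\theta$. Call it $b_i$, and let $B$ be the set $\{b_1,\ldots,b_n\}$. For $b\in B$ with $\deg b=\rho$ we write
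\[
b=\alpha_bt^\rho+b^\flat,\qquad b^\flat=O(t^{\rho-1}).
\]
There is $\delta>0$ such that $\Re(b)\geq\delta|t|^\rho$ on a sector around $\theta$. Since $|\arg(\alpha_be^{i\rho\theta})|<\pi/2$, the germ $b$ maps a sector around $\theta$ of opening slightly greater than $\pi/\rho$ into a region $|\arg s|\leq\pi-\epsilon$. Hence each $G^{(j)}(b)$ is a $\rho$-sum in the direction $\theta$.

\begin{defn}
Let $S\subset\HH_\theta$ be the $\M$-algebra generated by the $G^{(j)}(b)$, for $b\in B$ and $j\geq0$. Let $K_0$ be the field generated by $S$, by $\log t$, and by all $t^g=\exp(g\log t)$ with $g$ holomorphic at $\infty$. For $\rho\geq1$ define subfields of $\HH_\theta$ by
\begin{align*}
E_\rho&:=K_{\rho-1}\big(\exp(ct^\rho):c\in A\big),\\
L_\rho&:=E_\rho\big(\zeta^{(j)}(b):b\in B,\ \deg b=\rho,\ j\geq0\big),\\
K_\rho&:=L_\rho\big(\exp(ct^\rho\log t):c\in A\big).
\end{align*}
Finally, let $\E$ be the field generated over $K_0$ by all $\exp(ct^\rho)$ and $\exp(ct^\rho\log t)$, for $c\in A$ and $\rho\geq1$.
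\end{defn}

\begin{lemma}\label{lem:reflect}
Let $b\in B$ and $\rho=\deg b$. For every $j\geq0$ there are $e_{j,0},\ldots,e_{j,j}\in E_\rho\cap\E$, with $e_{j,j}\neq0$, such that
\[
\zeta^{(j)}(1-b)=\exp(\rho\alpha_bt^\rho\log t)\sum_{l=0}^je_{j,l}\,\zeta^{(l)}(b).
\]
\end{lemma}

\begin{proof}
We have $\log b=\rho\log t+\ell$, where $\ell$ is holomorphic at $\infty$ and has its coefficients in $A$. Substitute $s=b$ in \eqref{eq:fe} and \eqref{eq:stirling}, write the cosine as a sum of two exponentials, and separate the positive powers of $t$ in every exponent. This gives $\Phi(b)=\exp(\rho\alpha_bt^\rho\log t)\,e$ with $0\neq e\in E_\rho\cap\E$. Also
\[
\frac{\Phi'}{\Phi}(s)=-\log(2\pi)-\frac\pi2\tan\left(\frac{\pi s}{2}\right)+\log s-\frac1{2s}+\frac{G'}{G}(s),
\]
so $\Phi^{(j)}(b)/\Phi(b)\in E_\rho\cap\E$ for all $j$. Now differentiate \eqref{eq:fe} $j$ times.
\end{proof}

Elements of $K_0$ may have infinitely many zeros on the ray, so we measure their size in the following way.

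\begin{defn}
Let $f\in\HH_\theta^\times$, let $h$ be a continuous real function on $\CC^\times$, and let $w(r)$ tend to $+\infty$ with $r$. We say that $f$ has \emph{indicator $h$ at scale $w$} if, for some $\epsilon>0$,
\[
\frac{\log|f(r\tau)|}{w(r)}\longrightarrow h(\tau)\qquad(r\to+\infty)
\]
in Lebesgue measure on $\{\tau:1<|\tau|<2,\ |\arg\tau-\theta|<\epsilon\}$.
\end{defn}

At a given scale, indicators add under multiplication and subtract under division. Suppose that $f_0,\ldots,f_m$ have indicators $h_0,\ldots,h_m$ and that $h_0(e^{i\theta})>h_l(e^{i\theta})$ for $l\geq1$. Then each $f_l/f_0$ tends to $0$ in measure when $\epsilon$ is small, so $f_0+\cdots+f_m$ is non-zero and has indicator $h_0$. In this situation we say that $f_0$ \emph{dominates} the sum.

\begin{lemma}\label{lem:base}
Every non-zero element of $K_0$ has indicator $0$ at scale $r$.
\end{lemma}

\begin{proof}
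It is enough to consider a non-zero finite sum $f$ of terms $\sigma\,(\log t)^l\,t^{c+g}$, where $\sigma\in S$, $l\geq0$, $c\in\CC$, and $g\in\M$ vanishes at $\infty$. Moving integer powers of $t$ into $\sigma$, we may assume that distinct values of $c$ are incongruent modulo $\ZZ$. Expanding $t^g=\sum_l(g\log t)^l/l!$ gives, on a sector around $\theta$, a convergent series
\[
f=\sum_c\sum_{l\geq0}f_{c,l}\,t^c(\log t)^l,\qquad f_{c,l}\in S.
\]
Here $c$ takes finitely many values. There is $N$ such that $f_{c,l}=O(|t|^{N-l})$ for all $c$ and $l$, and such that for every $L$ the terms with $l>L$ contribute $O(|t|^{N-L})$.

Some $f_{c,l}$ is non-zero, so its asymptotic Laurent series is non-zero by Fact~\ref{fact:qa}. Thus $f$ has a non-zero asymptotic expansion in the functions $t^{c-m}(\log t)^l$, $m\in\ZZ$, in which only finitely many terms have $\Re(c-m)$ above any given bound. Keep the terms with the largest $\Re(c-m)$, and among these the ones with the largest $l$. We get
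\[
f=t^x(\log t)^l\big(T(\log t)+o(1)\big)
\]
uniformly on a sector around $\theta$. Here $x\in\RR$ and $T(u)=\sum_\nu d_\nu e^{iy_\nu u}$ is a non-empty finite sum with $d_\nu\neq0$ and distinct real $y_\nu$.

Every sequence of radii $r\to\infty$ has a subsequence along which all $r^{iy_\nu}$ converge. Along it, $T(\log r+\log\tau)$ converges uniformly to a holomorphic function of $\tau$ which is not identically zero. So $r^{-1}\log|f(r\tau)|\to0$ almost everywhere along the subsequence, and the lemma follows.
\end{proof}

\section{The Case of a Punctured Disc}\label{sec:local}

\subsection{A general result about formal Dirichlet series}\label{subsec:formal}

We keep the notation of \S\ref{subsec:ray}. Fix $\rho\geq1$, and put $K:=K_{\rho-1}$ and $B_\rho:=\{b\in B:\deg b=\rho\}$. Since $\theta$ is generic, the additive map $c\mapsto[c]:=\Re(ce^{i\rho\theta})$ is injective on $A$, and we use it to order $A$. Let $K((x^A))$ be the field of formal series $\sum_cg_cx^c$ with $g_c\in K$ and well-ordered support in $A$. Let $K[x^A]$ be the subring of finite sums.

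For $b\in B_\rho$ we have $[\alpha_b]>0$, and $m^{-b^\flat}\in K$ for every positive integer $m$. So we can define
\[
\widehat Z_{b,j}:=\sum_{m\geq1}(-\log m)^j\,m^{-b^\flat}\,x^{\alpha_b\log m}\in K((x^A)).
\]
Replacing $x^c$ by $\exp(-ct^\rho)$ turns this into the Dirichlet series of $\zeta^{(j)}(b)$.

\begin{prop}\label{prop:formal}
The series $\widehat Z_{b,j}$, for $b\in B_\rho$ and $j\geq0$, are algebraically independent over $K[x^A]$.
\end{prop}

\begin{proof}
Suppose not, and let $Q$ be a non-zero polynomial over $K[x^A]$ of least total degree which vanishes at these series. Let $H_{b,j}\in K((x^A))$ be the values there of the partial derivatives of $Q$. Only finitely many $H_{b,j}$ are non-zero, and by minimality at least one is. Let $A_0$ be the $\QQ$-span of the finitely many exponents occurring in the coefficients of $Q$.

Call $\alpha\in A$ \emph{active} if $H_{b,j}\neq0$ for some $(b,j)$ with $\alpha_b=\alpha$. For active $\alpha$, let $v_\alpha$ be the least exponent occurring in any $H_{b,j}$ with $\alpha_b=\alpha$, and for a prime $q$ put
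\[
w(\alpha,q):=v_\alpha+\alpha\log q\in A.
\]
Let $\beta$ be the least active element. For $\alpha_b=\beta$ let $g_{b,j}\in K$ be the coefficient of $x^{v_\beta}$ in $H_{b,j}$. The $g_{b,j}$ are not all zero.

For a prime $p$, let $W_p$ be the $\QQ$-span of $A_0$ and of all $\alpha\log q$ such that $\alpha$ is active, $(\alpha,q)\neq(\beta,p)$ and $w(\alpha,q)\leq w(\beta,p)$. Call $p$ \emph{good} if $\beta\log p\notin W_p$.

\medskip
\emph{Step 1: almost all primes are good.} Choose $\eta\in(0,1)$ such that $[\beta]\leq\eta[\alpha]$ for every active $\alpha\neq\beta$. If $\alpha\neq\beta$ is active, $p\leq y$ and $w(\alpha,q)\leq w(\beta,p)$, then $q=O(y^\eta)$. Let $A_y$ be the span of $A_0$ and of all $\alpha\log q$ arising in this way, so that $\dim_\QQ A_y=O(y^\eta)$.

If $p\leq y$ is not good, then $A_y$ contains an element
\[
\beta\log p-\sum_{q<p}r_q\,\beta\log q\qquad(r_q\in\QQ).
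\]
The logarithms of the primes are linearly independent over $\QQ$, so the elements obtained from different $p$ are linearly independent. Hence at most $O(y^\eta)$ primes $p\leq y$ fail to be good. By Chebyshev's bound, there are at least a constant times $y/\log y$ good primes up to $y$ when $y$ is large.

\medskip
\emph{Step 2: every good prime gives a relation.} Let $p$ be good. Choose a $\QQ$-linear map $\varphi:A\to\QQ$ which vanishes on $W_p$ and has $\varphi(\beta\log p)=1$. Then
\[
D\Big(\sum_cg_cx^c\Big):=\sum_c\varphi(c)g_cx^c
\]
is a derivation of $K((x^A))$ which kills the coefficients of $Q$. Therefore
\begin{equation}\label{eq:derived}
\sum_{b,j}H_{b,j}\sum_{m\geq1}\varphi(\alpha_b\log m)(-\log m)^j\,m^{-b^\flat}x^{\alpha_b\log m}=0.
\end{equation}
Suppose that $\alpha$ is active and $\varphi(\alpha\log m)\neq0$. Then $m$ has a prime factor $q$ with $\varphi(\alpha\log q)\neq0$, so either $(\alpha,q)=(\beta,p)$ or $w(\alpha,q)>w(\beta,p)$. Since $[\alpha]>0$, it follows that $v_\alpha+\alpha\log m\geq w(\beta,p)$, with equality only for $\alpha=\beta$ and $m=p$. Taking the coefficient of $x^{w(\beta,p)}$ in \eqref{eq:derived}, we obtain
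\begin{equation}\label{eq:primerel}
\sum_{b:\,\alpha_b=\beta}\ \sum_jg_{b,j}\,(-\log p)^j\,p^{-b^\flat}=0.
\end{equation}

\medskip
\emph{Step 3: there are too many relations.} Choose a sector around $\theta$ on which the finitely many non-zero $g_{b,j}$ are meromorphic and the $b^\flat$ are holomorphic. By the identity theorem, \eqref{eq:primerel} holds on this whole sector for every good $p$. The germs $b^\flat$ with $\alpha_b=\beta$ are distinct. So the sector contains a point $t_0$ at which their values are distinct, and at which the $g_{b,j}$ are finite and not all zero. Then
\[
u\longmapsto\sum_{b:\,\alpha_b=\beta}\ \sum_jg_{b,j}(t_0)\,(-u)^j\exp\big(-b^\flat(t_0)u\big)
\]
is a non-zero entire function of exponential type. By Jensen's formula it has $O(\log y)$ zeros in the disc $|u|\leq\log y$. But it vanishes at $\log p$ for every good $p\leq y$, which contradicts Step 1.
\end{proof}

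\subsection{Independence and growth}

We now transfer Proposition~\ref{prop:formal} from series to functions.

\begin{prop}\label{prop:tower}
The following hold for every $\rho\geq1$.
\begin{enumerate}[(a)]
\item The products of a function $\exp(ct^\rho)$, $c\in A$, with a monomial in the $\zeta^{(j)}(b)$, $b\in B_\rho$, $j\geq0$, are linearly independent over $K_{\rho-1}$. Every non-zero element of $L_\rho$ has an indicator at scale $r^\rho$.
\item Let $f=\sum_cf_c\exp(ct^\rho\log t)$ be a non-empty finite sum over distinct $c\in A$, with all $f_c\in L_\rho^\times$. Let $c_0$ be the index for which $\Re(ce^{i\rho\theta})$ is largest. Then $f\neq0$, and $f$ has indicator $\Re(c_0\tau^\rho)$ at scale $r^\rho\log r$.
\item Every non-zero element of $K_\rho$ has indicator $0$ at scale $r^{\rho+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\rho$. Statement (c) for $\rho=0$ is Lemma~\ref{lem:base}, so we may assume that non-zero elements of $K=K_{\rho-1}$ have indicator $0$ at scale $r^\rho$.

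(a) Let $Q$ be a non-zero polynomial over $K[x^A]$. Let $f\in\HH_\theta$ be obtained from it by substituting $\exp(-ct^\rho)$ for $x^c$ and the $\zeta^{(j)}(b)$ for the variables. By Proposition~\ref{prop:formal}, the value of $Q$ at the $\widehat Z_{b,j}$ is non-zero. Let $gx^{c_1}$ be its term of least exponent.

Truncate all Dirichlet series to $m\leq N$, and let $f_N$ be the resulting function. For large $N$ the truncation does not change the term of least exponent, so
\[
f_N=g\exp(-c_1t^\rho)+\sum_{c>c_1}g_c\exp(-ct^\rho),
\]
a finite sum with coefficients in $K$. The first term dominates at scale $r^\rho$, so $f_N$ has indicator $-\Re(c_1\tau^\rho)$.

On a sector around $\theta$ we have $\Re(b)\geq\delta|t|^\rho$ for all $b\in B_\rho$. There the $\zeta^{(j)}(b)$ and their truncations are bounded, and \eqref{eq:tail} gives
\[
|f-f_N|\leq C_N\Big(\sum_\nu|u_\nu|\Big)\exp\big((C-\delta\log N)|t|^\rho\big).
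\]
The constant $C$ and the finitely many $u_\nu\in K$ depend only on $Q$. If $N$ is large enough, then $(f-f_N)/f_N$, evaluated at $r\tau$, tends to $0$ in measure. Thus $f\neq0$, and $f$ has indicator $-\Re(c_1\tau^\rho)$. Every non-zero element of $L_\rho$ is a quotient of two such functions.

(b) By (a), each $f_c$ has indicator $0$ at scale $r^\rho\log r$. At this scale $\exp(ct^\rho\log t)$ has indicator $\Re(c\tau^\rho)$. So the term with $c=c_0$ dominates.

(c) Every non-zero element of $K_\rho$ is a quotient of two sums as in (b).
\end{proof}

\begin{cor}\label{cor:indep}
The functions $\zeta^{(j)}(b)$, for $b\in B$ and $j\geq0$, are algebraically independent over $\E$. If $(a_1,\ldots,a_n)$ is free, then so are the functions $\zeta^{(j)}(a_i)$, for $1\leq i\leq n$ and $j\geq0$.
\end{cor}

\begin{proof}
For each $\rho$, consider the products $\exp(ct^\rho+c't^\rho\log t)\,\mu$, where $c,c'\in A$ and $\mu$ is a monomial in the $\zeta^{(j)}(b)$ with $b\in B_\rho$. They lie in $K_\rho$, and they are linearly independent over $K_{\rho-1}$ by parts (a) and (b) of Proposition~\ref{prop:tower}. Going up the tower $K_0\subseteq K_1\subseteq\cdots$, the products of such elements over finitely many $\rho$ are linearly independent over $K_0$. This gives the first assertion.

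If $(a_1,\ldots,a_n)$ is free, then $b_1,\ldots,b_n$ are distinct. By Lemma~\ref{lem:reflect}, $Z_k(a_1,\ldots,a_n)$ is obtained from $Z_k(b_1,\ldots,b_n)$ by an invertible linear map over $\E$.
\end{proof}

\subsection{Counting the zeros}

\begin{theorem}\label{thm:count}
Let $(a_1,\ldots,a_n)$ be a free tuple of elements of $\M$, each of which has a pole. Let $\rho:=\max_i\deg a_i$, and let $c_i$ be the coefficient of $t^\rho$ in $a_i$. Let $P$ be a polynomial over $\M$ which involves some $Y_{i,j}$ with $\deg a_i=\rho$. For a monomial $\mu$ of $P$, let $d_i(\mu)$ be its total degree in $Y_{i,0},\ldots,Y_{i,k}$, and put
\[
h(\tau):=\rho\,\max_\mu\sum_{i=1}^nd_i(\mu)\big(-\Re(c_i\tau^\rho)\big)_+,\qquad \kappa:=\frac{\rho}{2\pi}\int_0^{2\pi}h(e^{i\theta})\,\mathrm{d}\theta.
\]
Then $\kappa>0$. For every sufficiently large fixed $R$, the number of zeros of $F:=P(Z_k(a_1,\ldots,a_n))$ in $R<|t|\leq r$, counted with multiplicity, is
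\[
(\kappa+o(1))\,r^\rho\log r\qquad(r\to\infty).
\]
\end{theorem}

\begin{proof}
For some $i$ with $c_i\neq0$ we have $h\geq\rho(-\Re(c_i\tau^\rho))_+$, so $\kappa>0$.

Let $\theta$ be generic, and let $I$ be the set of $i$ with $\deg a_i=\rho$ and $b_i=1-a_i$. These are exactly the $i$ with $\Re(c_ie^{i\rho\theta})<0$, and for them $\alpha_{b_i}=-c_i$. By Lemma~\ref{lem:reflect}, we have $\zeta^{(j)}(a_i)\in\exp(-\rho c_it^\rho\log t)L_\rho$ for $i\in I$, and $\zeta^{(j)}(a_i)\in L_\rho$ for $i\notin I$. Group the monomials of $P$ according to the value of $c(\mu):=-\rho\sum_{i\in I}d_i(\mu)c_i$. This gives
\[
F=\sum_cf_c\exp(ct^\rho\log t),\qquad f_c\in L_\rho.
\]
Each summand is the value at $Z_k(a_1,\ldots,a_n)$ of a non-zero polynomial over $\M$, so every $f_c$ is non-zero by Corollary~\ref{cor:indep}. For $\arg\tau$ close to $\theta$ we have $h(\tau)=\max_\mu\Re(c(\mu)\tau^\rho)$. Proposition~\ref{prop:tower}(b) therefore shows that $F$ has indicator $h$ at scale $r^\rho\log r$ in $\HH_\theta$.

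Now let $\theta$ vary, and put
\[
u_r(\tau):=\frac{\log|F(r\tau)|}{r^\rho\log r}.
\]
We have shown that $u_r\to h$ in measure on the part of the annulus $1<|\tau|<2$ lying over an open arc around each generic direction. Finitely many of these arcs cover the circle up to a set of arbitrarily small length. So $u_r\to h$ in measure on the annulus. By rescaling, and since $h$ is homogeneous of degree $\rho$, the same holds on every compact subset of $\CC^\times$.

On any fixed annulus the $u_r$ are subharmonic for large $r$, and they are uniformly bounded above by \eqref{eq:growth}. Any sequence of such functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Hor}. Hence $u_r\to h$ in $L^1_{\mathrm{loc}}(\CC^\times)$, and the positive measures $\frac1{2\pi}\Delta u_r$ converge weakly to $\frac1{2\pi}\Delta h$.

The function $h$ is subharmonic on $\CC$, and its mean over the circle $|\tau|=x$ is $\kappa x^\rho/\rho$. By Jensen's formula, $\frac1{2\pi}\Delta h$ gives mass $\kappa x^\rho$ to the disc of radius $x$ and no mass to its boundary. The measure $\frac1{2\pi}\Delta u_r$ is the counting measure of the zeros of $F(r\tau)$, divided by $r^\rho\log r$. So $F$ has
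\[
\big((1-2^{-\rho})\kappa+o(1)\big)\,r^\rho\log r
\]
zeros in $r/2<|t|\leq r$. Summing over the radii $r,r/2,r/4,\ldots$ finishes the proof.
\end{proof}

\begin{rmk}
The function $h$ is a maximum of finitely many functions $\Re(c\tau^\rho)$, so it is harmonic away from finitely many rays. The proof shows that all but $o(r^\rho\log r)$ of the zeros lie in arbitrarily narrow sectors around these rays, in the proportions given by $\Delta h$.
\end{rmk}

\begin{ex}
For $\zeta(t)=a$ we get $h(e^{i\theta})=(-\cos\theta)_+$ and $\kappa=1/\pi$. For $\zeta(t)+\zeta(it)=t$ we get $h(e^{i\theta})=\max\{0,-\cos\theta,\sin\theta\}$. So this equation has
\[
\left(\frac{2+\sqrt2}{2\pi}+o(1)\right)r\log r
\]
solutions with $|t|\leq r$. They concentrate around the directions $0$, $3\pi/4$ and $3\pi/2$, in the ratio $1:\sqrt2:1$.
\end{ex}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Algebraic curves}

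Let $C$ be a smooth connected projective curve, and let $a_1,\ldots,a_n\in\CC(C)$ be non-constant. The functions $\zeta^{(j)}(a_i)$ are meromorphic on the connected Riemann surface $C^\circ$ obtained by removing the poles of the $a_i$. At any point of $C$ we choose a local parameter $1/t$, which identifies the meromorphic germs there with $\M$. If $a_i$ has no pole at that point, then every $\zeta^{(j)}(a_i)$ lies in $\M$.

\begin{prop}\label{prop:curve}
Suppose that $(a_1,\ldots,a_n)$ is free, and let $P$ be a non-constant polynomial over $\CC(C)$. Then $F:=P(Z_k(a_1,\ldots,a_n))$ is not identically zero and has infinitely many zeros on $C^\circ$.
\end{prop}

\begin{proof}
We use induction on $n$. We may assume that for each $i$ the polynomial $P$ involves some $Y_{i,j}$. Choose a pole of $a_n$, and let $J$ be the set of $i$ such that $a_i$ has a pole at this point. Regard $P$ as a polynomial in the $Y_{i,j}$ with $i\in J$. Each of its non-zero coefficients is a non-zero polynomial over $\CC(C)$ in the remaining variables. By the inductive hypothesis (or trivially, if it is constant), it stays non-zero on $C^\circ$ when we substitute $\zeta^{(j)}(a_i)$ for $Y_{i,j}$, $i\notin J$. By the identity theorem it then defines a non-zero element of $\M$.

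Near the chosen point, $F$ is therefore a polynomial over $\M$ in the $\zeta^{(j)}(a_i)$, $i\in J$, which involves each $i\in J$. Theorem~\ref{thm:count} gives both assertions.
\end{proof}

Some freeness assumption is needed here. From $\Phi(s+2)=-s(s+1)\Phi(s)/(4\pi^2)$ we get
\[
4\pi^2\zeta(s)\zeta(-1-s)+s(s+1)\zeta(s+2)\zeta(1-s)=0,
\]
so the equation which sets the left hand side equal to $1$ has no solutions. The next result says that identities are the only obstruction.

\begin{theorem}\label{thm:null}
Let $a_1,\ldots,a_n\in\CC(C)$ be any non-constant functions, and let $P$ be a polynomial over $\CC(C)$. Then $F:=P(Z_k(a_1,\ldots,a_n))$ either belongs to $\CC(C)$ or has infinitely many zeros on $C^\circ$.
\end{theorem}

\begin{proof}
Suppose that $F$ has finitely many zeros. It is enough to show that $F$ is meromorphic at each point of $C\setminus C^\circ$. Near such a point, $F$ is a polynomial over $\M$ in those $\zeta^{(j)}(a_i)$ for which $a_i$ has a pole. Let $F_0\in\M$ be the constant term of this polynomial.

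For large $|t|$ the function $F$ is holomorphic and non-zero, so $F=t^N\exp(g)$ with $N\in\ZZ$ and $g$ holomorphic. By \eqref{eq:growth} and the Borel--Carath\'eodory inequality, the Laurent series of $g$ has only finitely many positive powers of $t$. Choose the field $A$ of \S\ref{subsec:ray} so that it contains their coefficients, and take a generic $\theta$. Then $F\in\E$.

By Lemma~\ref{lem:reflect}, $F-F_0$ is a polynomial over $\E$ without constant term in the $\zeta^{(j)}(b)$, $b\in B$. These are algebraically independent over $\E$ by Corollary~\ref{cor:indep}, and $F-F_0\in\E$. So $F=F_0\in\M$.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V=X\times\CC^{n(k+1)}$ there is nothing to prove. Otherwise the generic fibre of $V\to X$ is a hypersurface. So there are a non-constant polynomial $P$, with coefficients in the coordinate ring of $X$, and a non-empty Zariski open set $U\subseteq X$, such that $(\mathbf{z},\mathbf{w})\in V$ whenever $\mathbf{z}\in U$ and $P(\mathbf{z};\mathbf{w})=0$. Since $U$ can be replaced by any smaller non-empty Zariski open set, it is enough to find one solution in $U$.

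As $X$ is irreducible and free, there is $\mathbf{x}\in U$ at which no non-zero coefficient of $P$ vanishes, and which satisfies $x_i\neq x_j$ and $x_i+x_j\neq1$ for $i\neq j$. There is also $\mathbf{y}\in X$ with $y_i\neq x_i$ for all $i$. Any two points of an irreducible variety lie on an irreducible curve in it \cite[\S6]{Mum}. Let $C$ be the smooth projective model of such a curve through $\mathbf{x}$ and $\mathbf{y}$.

The coordinate functions give a free tuple in $\CC(C)$, and $P$ restricts to a non-constant polynomial over $\CC(C)$. By Proposition~\ref{prop:curve}, the function $P(\mathbf{z};Z_k(\mathbf{z}))$ has infinitely many zeros on $C^\circ$. All but finitely many of them map to points of $U$ with no coordinate equal to $1$.
\end{proof}

For Corollary~\ref{cor:two} we also need varieties with a dominant projection. As in \cite[\S4]{EP}, we apply Rouch\'e's theorem on a product of plane regions. For $\zeta$ these can be taken to be discs around the trivial zeros.

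\begin{lemma}\label{lem:dominant}
Let $V\subseteq\CC^{2n}$ be an irreducible variety whose projection to the first $n$ coordinates is dominant. Then $V$ contains infinitely many points $(\mathbf{z},Z_0(\mathbf{z}))$.
\end{lemma}

\begin{proof}
Passing to a subvariety, we may assume that $\dim V=n$. Each of the last $n$ coordinates then satisfies a polynomial equation over $\CC[\mathbf{z}]$. Choose a non-zero $f\in\CC[\mathbf{z}]$ which is divisible by the leading coefficients of these equations, and such that $V$ is a finite unramified covering of $\{f\neq0\}$ above that set. Choose positive integers $k_1,\ldots,k_n$ at which the homogeneous part of $f$ of top degree does not vanish. For large integers $m$, the function $|f|$ is bounded below by a positive constant on the polydisc
\[
\Omega_m:=\{\mathbf{z}:|z_i+2mk_i|\leq1\text{ for all }i\}.
\]
So $V$ contains the graph of a holomorphic map $\mathbf{w}_m$ defined near $\Omega_m$, and $\|\mathbf{w}_m\|\leq m^N$ on $\Omega_m$ for some $N$ independent of $m$.

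On the circle $|s+2M|=1$, with $M$ a large integer, both $|\sin(\pi s/2)|$ and $|\zeta(1-s)|$ are bounded below. By \eqref{eq:fe} and \eqref{eq:stirling}, the minimum of $|\zeta|$ on this circle grows faster than any power of $M$. Hence $\|Z_0(\mathbf{z})\|>\|\mathbf{w}_m(\mathbf{z})\|$ on $\partial\Omega_m$ for large $m$. The map $Z_0$ has exactly one zero in $\Omega_m$, at the centre. By Rouch\'e's theorem in several variables \cite[Chapter IV, \S18]{Sha}, the map $Z_0-\mathbf{w}_m$ has a zero in $\Omega_m$ for every large $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $X$ be the Zariski closure of the projection of $V$ to the first two coordinates. If $X=\CC^2$, apply Lemma~\ref{lem:dominant}. Otherwise $X$ is a curve, and $V$ has codimension at most one in $X\times\CC^2$. If $X$ is free, apply Theorem~\ref{thm:main}.

It remains to consider the line $z_1+z_2=1$, and we may assume that $V\neq X\times\CC^2$. Then $V$ is defined by a non-constant polynomial $P\in\CC[t][Y_1,Y_2]$, where $t=z_1$. Suppose that $P(\zeta(t),\zeta(1-t))$ has finitely many zeros. By Theorem~\ref{thm:null} it equals some $R\in\CC(t)$. Write $P-R=\sum_dP_d$, with $P_d$ homogeneous of degree $d$ in $Y_1,Y_2$. Then \eqref{eq:fe} gives
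\[
\sum_dP_d(1,\Phi(t))\,\zeta(t)^d=0.
\]
Take $B=\{t\}$ and a generic $\theta$ with $\cos\theta>0$. Then $\Phi(t)\in\E$, and $\zeta(t)$ is transcendental over $\E$ by Corollary~\ref{cor:indep}. So $P_d(1,\Phi(t))=0$ for all $d$. But $\Phi$ has infinitely many zeros and is therefore transcendental over $\CC(t)$. Thus every $P_d$ is zero, which is impossible as $P$ is non-constant.
\end{proof}

\begin{rmk}\label{rmk:density}
Zariski density in $V$, rather than in $X$, is a question of a more arithmetic kind. Let $\beta_1,\ldots,\beta_m$ be distinct non-zero complex numbers, one of which is $2$. Let $X$ be the line $\{(s,s+\beta_1,\ldots,s+\beta_m)\}$, and let $V$ be the hypersurface expressing $\zeta(s)=0$. Density in $V$ would give infinitely many non-trivial zeros $s$ of $\zeta$ such that none of the $s+\beta_l$ is a zero. The same question is contained in the case of codimension two, because an inequation can be turned into an equation in one more variable. Our method counts the zeros of a single function and does not detect such coincidences.
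\end{rmk}

\end{document}
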